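\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal B}
\newcommand\w{\omega}
\newcommand\one{\mathbf 1}
\newcommand\irm{\mathrm{i}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Hausdorff Dimension without Eigenfunctions]
{Computation of Hausdorff Dimension without Eigenfunctions:
Applications to Complex Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum estimated the Hausdorff dimension of sets of complex
continued fractions by placing the spectral radius of a Perron-Frobenius
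operator $L_s$ between the spectral radii of two nonnegative matrices. Their
proof rests on an existence and regularity theory for the positive
eigenfunction of $L_s$. We give a short proof of their theorem which uses no
eigenfunction. It applies to the same matrices and treats finite and infinite
digit sets together. The operator $L_s$ preserves the cone generated by the
functions $|1+zw|^{-2s}$, so it suffices to compare $L_s$ with the matrices on
one such function, and this is done by Taylor's formula. The same comparison
gives the rate of convergence of the bounds. The machine computation which
turns the theorem into decimal estimates is unchanged and is not repeated here.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the justification of a numerical method, due to Falk and
Nussbaum \cite{FN}, for bounding the Hausdorff dimension of the invariant set
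of an iterated function system or IFS. Let $\B$ be a subset of
$I_1=\{m+n\irm: m\in\N,\ n\in\Z\}$, and let $C(\B)$ be the set of infinite
continued fractions with digits in $\B$. This is the invariant set for the maps
$\theta_b(z)=1/(z+b)$, $b\in\B$. Its dimension $s_*$ is the point at which the
spectral radius $r(L_s)$ of the operator
\begin{equation}
\label{Ls}
(L_sf)(z)=\sum_{b\in\B}|z+b|^{-2s}f(\theta_b(z))
\end{equation}
falls below $1$. For $\B=I_1$, the estimates $s_*<2$,
$1.2484\le s_*\le1.885$, and $s_*\ge1.78$ were obtained in \cite{GM},
\cite{MU}, and \cite{Pr}, respectively.

The main result of \cite{FN} is that two explicit nonnegative matrices $A_s$
and $B_s$, built from bilinear interpolation on a square mesh, satisfy
\begin{equation}
\label{main}
r(A_s)\le r(L_s)\le r(B_s).
\end{equation}
Upper and lower bounds for $s_*$ then follow from two inequalities between
vectors. By checking these in floating point arithmetic, Falk and Nussbaum
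found that $1.85574\le s_*\le1.85589$ for $\B=I_1$, with similar results for
two other digit sets. We shall prove \eqref{main} with their constants, the
reduction to vector inequalities, and the convergence of the bounds. We have
not repeated the floating point check, and the decimal estimates depend on it
here just as they do in \cite{FN} (see Remark~\ref{rem:numbers}).

In \cite{FN}, \eqref{main} is obtained by applying the matrices to a strictly
positive eigenfunction $v_s$ of $L_s$. A generalization of the
Kre{\u\i}n-Rutman theorem to noncompact operators provides $v_s$, together with
convergence to $v_s$ of the normalized iterates in the $C^m$ topology. Bounds
on the derivatives of $v_s$ are deduced from this convergence, and infinite
digit sets require a further compactness argument and a family of auxiliary
operators. The later finite element methods of Chousionis, Leykekhman,
Urba\'nski, and Wendt \cite{CLUW} and of Brown \cite{Brown} also proceed through
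derivative bounds for $v_s$. The test function method of \cite{PV}, \cite{VW},
and \cite{DL} is different in nature. It can give many more digits, but it
requires an inequality to be certified at every point of a continuum, and it
does not yield \eqref{main}.

Our observation is that $v_s$ is not needed. Put $k_w(z)=|1+zw|^{-2s}$. The
operator $L_s$ sends each $k_w$ to a positive combination of functions of the
same kind, and $k_0$ is the constant function $\one$. Consequently, if
$A_sk_w\le L_sk_w\le B_sk_w$ at the mesh points for all $w$, then
$A_s^n\one\le L_s^n\one\le B_s^n\one$ at the mesh points for all $n$, and
\eqref{main} follows on taking $n$th roots. Since $k_w$ is a multiple of a
power of the distance to a point, its interpolation error can be read off from
its Hessian.

The identity behind this invariance is classical. It is the duality for
continued fractions found in Schweiger's dual algorithms \cite{Schweiger} and
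in the theory of involution kernels \cite{LT}; see \cite{Okamura} for a recent
use of it. Real functions of the form $(1+wx)^{-2s}$ also appear in Hensley's
work on continued fraction Cantor sets \cite{Hensley}. An equivalent formula
for the derivatives of compositions of the $\theta_b$ is Lemma~5.3 of
\cite{FN}, where it serves to estimate $v_s$. What we add is the direct
comparison of iterates on this cone (Lemma~\ref{lem:compare}), which makes the
spectral theory unnecessary. The argument is specific to M\"obius maps, whereas
\cite{CLUW} treats general conformal systems.

The paper is arranged as follows. Section~\ref{sec:prelim} contains notation
and two standard lemmas. In Section~\ref{sec:results}, we define the matrices,
state the theorems, and deduce the dimension estimates. The main theorem is
proved in Section~\ref{sec:kernels}, and the lattice sums which arise for
infinite digit sets are estimated in Section~\ref{sec:tail}. Finally,
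Section~\ref{sec:eigen}, on which nothing else depends, recovers the
eigenfunction and the derivative bounds of \cite{FN} from the same identity.

\section{Preliminaries}
\label{sec:prelim}

We write $C(Y)$ for the continuous real functions on a compact space $Y$, with
the sup norm. When $Y$ is finite, positive operators on $C(Y)$ are nonnegative
matrices. The following lemma is well known.

\begin{lem}
\label{lem:pos}
If $T$ is a positive linear operator on $C(Y)$ and $\beta\ge0$, then
$r(T)=\lim_n\|T^n\one\|^{1/n}$. If $Tu\le\beta u$ for some strictly positive
$u$, then $r(T)\le\beta$. If $Tu\ge\beta u$ for some nonzero $u\ge0$, then
$r(T)\ge\beta$.
\end{lem}
\begin{proof}
Since $|T^nf|\le\|f\|\,T^n\one$, we have $\|T^n\|=\|T^n\one\|$. The two
hypotheses give $T^n\one\le\beta^nu/\min u$ and $\beta^n\le\|T^n\|$,
respectively.
\end{proof}

Throughout, $\gamma\ge1$ and $\B$ is a nonempty finite or countable subset of
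$\{b\in\C:\Re b\ge\gamma\}$. We set
\[
P=\{z:\Re z\ge0\},\qquad
D_\gamma=\{0\}\cup\{w\neq0:\Re(1/w)\ge\gamma\},\qquad D=D_1.
\]
Thus $D_\gamma$ is the closed disc with diameter $[0,1/\gamma]$, and
$\theta_b(P)\subset D_\gamma\subset D\subset P$ for $b\in\B$. For
$\w=(b_1,\dots,b_n)\in\B^n$, let
$\theta_\w=\theta_{b_1}\circ\dots\circ\theta_{b_n}$.

\begin{lem}
\label{lem:contract}
For $\w\in\B^n$ and $z\in P$, we have $|\theta_\w'(z)|\le2^{1-n}$.
\end{lem}
\begin{proof}
Clearly $|\theta_b'|\le1$ on $P$. Also,
$|(\theta_a\circ\theta_b)'(z)|=|1+a(z+b)|^{-2}\le1/4$, because
$|1+a(z+b)|\ge|a|\Re(z+b+1/a)\ge|a|+1/|a|\ge2$.
\end{proof}

\section{Bounds for Complex Continued Fraction Systems}
\label{sec:results}

\subsection{The problem}

Call $s>0$ \emph{admissible} if $\sum_{b\in\B}|b|^{-2s}<\infty$. For $z\in P$
we have $|z+b|\ge1$, and hence
\begin{equation}
\label{summable}
|z+b|^{-2s}\le(1+|z|)^{2s}|b|^{-2s}.
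\end{equation}
Let $X\subset P$ be a compact set such that $0\in X$ and
$\theta_b(X)\subset X$ for all $b\in\B$. For admissible $s$, \eqref{Ls} then
defines a positive operator on $C(X)$, and
$L_s^n\one=\sum_{\w\in\B^n}|\theta_\w'|^s$. We shall see in \eqref{atzero} that
$r(L_s)$ does not depend on $X$. Lemmas~\ref{lem:pos} and \ref{lem:contract}
give
\begin{equation}
\label{decrease}
r(L_t)\le2^{s-t}\,r(L_s),\qquad t\ge s.
\end{equation}

The invariant set $C(\B)$ consists of the limits
$\lim_n\theta_{b_1}\circ\dots\circ\theta_{b_n}(0)$ with all $b_j\in\B$. To pass
from spectral radii to dimensions we use, as does \cite{FN}, Bowen's formula
for infinite systems (\cite[Theorem~3.15 and Section~6]{MU}; for the operator
form see \cite[Section~5]{NPL}). It states that, for $\B\subset I_1$,
\begin{equation}
\label{bowen}
s_*:=\dim_HC(\B)=\inf\{s\text{ admissible}:r(L_s)<1\}.
\end{equation}
The examples considered in \cite{FN} are $I_1$,
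\[
I_2=\{m+n\irm\in I_1:n<0\},\quad\text{and}\quad
I_3=\{m+n\irm\in I_1:m\le2,\ |n|\le2\}.
\]

\subsection{The matrices}

Assume now that $X$ is also a finite union of closed squares of the mesh
$h\Z^2$, and let $Q$ be the set of their vertices. Note that $0\in Q$. If
$\zeta=x+\irm y$ lies in the square $[x_0,x_0+h]\times[y_0,y_0+h]\subset X$, we
denote by $f^I(\zeta)$ the bilinear interpolant of the values of $f$ at the
four vertices, and we put
\[
q(\zeta)=(x-x_0)(x_0+h-x)+(y-y_0)(y_0+h-y)\le h^2/2.
\]
Adjacent squares give the same values on their common edge. The error
constants of \cite[Section~3.2]{FN} are
\begin{equation}
\label{constants}
e_1=\frac{s(2s+1)}{\gamma^2}\,e^{\sqrt{10}\,sh/\gamma},\qquad
e_2=\frac{s}{\gamma^2}\,\frac{9+8s}{8+8s}\,e^{\sqrt{10}\,sh/\gamma}.
\end{equation}
Fix $R>0$ and choose $\eta$ and $\delta$ such that
\begin{equation}
\label{tail}
0\le\eta\le T_R(z+w)\le\delta\quad(z\in Q,\ w\in D_\gamma),
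\qquad T_R(p):=\sum_{b\in\B,\ |b|>R}|p+b|^{-2s}.
\end{equation}
If $\B$ is finite and $R\ge\max|b|$, we take $\eta=\delta=0$. In general,
\eqref{summable} allows a choice for which $\delta\to0$ as $R\to\infty$. For
$f\in C(Q)$ and $z\in Q$, define
\begin{align*}
(A_sf)(z)&=\sum_{b\in\B,\ |b|\le R}
\frac{1-e_1q(\theta_b(z))}{|z+b|^{2s}}\,f^I(\theta_b(z))+\eta f(0),\\
(B_sf)(z)&=\sum_{b\in\B,\ |b|\le R}
\frac{1+e_2q(\theta_b(z))}{|z+b|^{2s}}\,f^I(\theta_b(z))+\delta f(0).
\end{align*}
We always assume that $e_1h^2\le2$, so that both matrices are nonnegative. The
following is the main theorem; its proof is in Section~\ref{sec:kernels}.

\begin{thm}
\label{thm:main}
For every admissible $s$,
\[
(1-\varepsilon)\,r(L_s)\le r(A_s)\le r(L_s)\le r(B_s)
\le(1+\varepsilon)\,r(L_s),
\]
where $\varepsilon=c\,(h^2+\delta-\eta)$ and $c$ depends only on $s$, $\B$, and
an upper bound for $\max_X|z|$.
\end{thm}

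The next theorem, proved in Section~\ref{sec:tail}, shows that the values of
$\eta$ and $\delta$ used in \cite[Theorems~5.12 and 5.13]{FN} satisfy
\eqref{tail} whenever $X\subset[0,1]\times[-1/2,1/2]$.

\begin{thm}
\label{thm:tail}
Let $s>1$, $R>2$, and $t_R=\arcsin(1/(R+\sqrt2))$. Put
$(\phi,\chi)=(\pi,1)$ if $\B=I_1$ and $(\phi,\chi)=(\pi/2,0)$ if $\B=I_2$. Then
$\eta\le T_R(p)\le\delta$ for all $p\in[0,2]\times[-1,1]$, where
\begin{gather*}
\eta=E_-\,(\phi-2t_R)\frac{(R+\sqrt2)^{2-2s}}{2s-2},\qquad
\delta=E_+\Big[\chi\frac{(R-1)^{1-2s}}{2s-1}
+\phi\frac{(R-\sqrt2)^{2-2s}}{2s-2}\Big],\\
E_-=e^{-\sqrt5\,s/\sqrt{R^2-R}}\Big(1+\frac{\sqrt5}{2R}\Big)^{-2s},\qquad
E_+=e^{s/\sqrt{R^2-R}}\Big(1-\frac1R\Big)^{-s}.
\end{gather*}
\end{thm}

\subsection{The dimension estimates}

\begin{cor}
\label{cor:dim}
Let $\B\subset I_1$, and let $s_1$ and $s_2$ be admissible. If there are
vectors $u_1>0$ and $u_2\ge0$, $u_2\ne0$, with
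\begin{equation}
\label{verify}
B_{s_1}u_1\le u_1\qquad\text{and}\qquad A_{s_2}u_2\ge u_2,
\end{equation}
then $s_2\le s_*\le s_1$. The two matrices may come from different meshes and
different values of $R$. Conversely, if $s_2<s_*<s_1$ and $X$ stays in a fixed
bounded set, such vectors exist once $h$ and $\delta-\eta$ are small enough.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:pos} and Theorem~\ref{thm:main}, \eqref{verify} implies
$r(L_{s_1})\le1\le r(L_{s_2})$. Now apply \eqref{decrease} and \eqref{bowen}.
Conversely, if $s_2<s_*<s_1$, the same two formulas give
$r(L_{s_1})<1<r(L_{s_2})$, so $r(B_{s_1})<1<r(A_{s_2})$ when $\varepsilon$ is
small. Take $u_1=\sum_{n\ge0}B_{s_1}^n\one$, and let $u_2$ be a Perron vector
of $A_{s_2}$.
\end{proof}

\begin{remark}
\label{rem:numbers}
The computations in \cite{FN} use $\gamma=1$, an even integer $1/h$, and the
mesh squares which meet the interior of the upper half of $D$. For $I_2$, the
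union of these squares is a permissible $X$, since $\Im(z+b)<0$ on it. For
$I_1$ and $I_3$, let $X$ be this union together with its mirror image. Then
$A_s$ and $B_s$ commute with complex conjugation, and the matrices of \cite{FN}
are their restrictions to vectors with $f(\bar z)=f(z)$. In all three cases,
therefore, \eqref{verify} is the test applied in \cite[Remark~3.1]{FN}.

Table~\ref{tb} lists the exponents, rounded to five places, for which that test
is reported there to succeed. Given those checks, Corollary~\ref{cor:dim} yields
the three intervals of \cite[Theorem~3.5]{FN}. The checks were made without
interval arithmetic, and we claim no independent verification of them.
\end{remark}

\begin{table}[ht]
\caption{Bounds $s_2\le s_*\le s_1$ computed in \cite{FN}.}
\label{tb}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Set & $s_2$ & $h$ & $R$ & $s_1$ & $h$ & $R$\\
\hline
$I_1$ & 1.85574 & .005 & 100 & 1.85589 & .01 & 200\\
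$I_2$ & 1.48946 & .01 & 200 & 1.48978 & .01 & 200\\
$I_3$ & 1.53765 & .005 & & 1.53770 & .005 & \\
\hline
\end{tabular}
\end{table}

\section{Comparison on M\"obius Kernels}
\label{sec:kernels}

Fix an admissible $s$. For $z\in P$ and $w\in D_\gamma$, define
\[
k_w(z)=|1+zw|^{-2s},
\]
so that $k_0=\one$ and $k_w(0)=1$. If $w\ne0$, then $k_w=|w|^{-2s}\rho^{-2s}$,
where $\rho=|z+1/w|\ge\gamma$. Hence $|\nabla\log k_w|\le2s/\gamma$, and
\begin{equation}
\label{harnack}
k_w(z)\le e^{2s|z-z'|/\gamma}\,k_w(z'),\qquad z,z'\in P.
\end{equation}
Clearing denominators gives the basic identity
\begin{equation}
\label{dual}
|z+b|^{-2s}\,k_w(\theta_b(z))=|z+w+b|^{-2s}
=|w+b|^{-2s}\,k_{\theta_b(w)}(z).
\end{equation}

Let $K$ be the cone of all countable sums $\sum_ja_jk_{w_j}$ with
$w_j\in D_\gamma$, $a_j\ge0$, and $\sum_ja_j<\infty$. By \eqref{dual},
$L_sk_w=\sum_b|w+b|^{-2s}k_{\theta_b(w)}$, and by \eqref{summable} the sum of
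these coefficients is bounded independently of $w$. Thus $L_s(K)\subset K$, and
\[
f_n:=L_s^n\one\in K\qquad\text{for all }n\ge0.
\]
Since \eqref{harnack} is inherited by $K$, the ratio $\|f_n\|/f_n(0)$ is bounded
above and below independently of $n$. Therefore
\begin{equation}
\label{atzero}
r(L_s)=\lim_{n\to\infty}f_n(0)^{1/n}.
\end{equation}

\begin{lem}
\label{lem:compare}
Let $M$ be a nonnegative matrix indexed by $Q$. If $Mk_w\le L_sk_w$ on $Q$ for
all $w\in D_\gamma$, then $r(M)\le r(L_s)$. If $Mk_w\ge L_sk_w$ on $Q$ for all
$w\in D_\gamma$, then $r(M)\ge r(L_s)$.
\end{lem}
\begin{proof}
Each hypothesis extends by summation from the $k_w$ to all of $K$. In the first
case $Mf_n\le f_{n+1}$ on $Q$, so $M^n\one\le f_n$ on $Q$ by induction. In the
second case we obtain $M^n\one\ge f_n$ on $Q$, and in particular
$\|M^n\one\|\ge f_n(0)$. Take $n$th roots and use Lemma~\ref{lem:pos} and
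\eqref{atzero}.
\end{proof}

\begin{lem}
\label{lem:interp}
For $f=k_w$ with $w\in D_\gamma$, and for all $\zeta\in X$,
\[
[1-e_1q(\zeta)]\,f^I(\zeta)\le f(\zeta)\le[1+e_2q(\zeta)]\,f^I(\zeta).
\]
\end{lem}
\begin{proof}
The case $w=0$ is trivial. Otherwise $f$ is a multiple of the radial function
$\rho^{-2s}$, so the eigenvalues of its Hessian are
\[
f_{\rho\rho}=2s(2s+1)\rho^{-2}f\qquad\text{and}\qquad
f_\rho/\rho=-2s\rho^{-2}f.
\]
Let $S\subset X$ be a mesh square containing $\zeta$, with vertices $\zeta_j$.
Then $f^I(\zeta)=\sum p_jf(\zeta_j)$, where the bilinear weights $p_j\ge0$
satisfy
\[
\sum p_j=1,\qquad\sum p_j(\zeta_j-\zeta)=0,\qquad
\sum p_j|\zeta_j-\zeta|^2=q(\zeta).
\]
Expand each $f(\zeta_j)$ about $\zeta$ by Taylor's formula with second order
remainder. The linear terms cancel, and since $\rho\ge\gamma$ on $S$,
\[
-\frac{s}{\gamma^2}\,q(\zeta)\max_Sf\le f^I(\zeta)-f(\zeta)
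\le\frac{s(2s+1)}{\gamma^2}\,q(\zeta)\max_Sf.
\]
By \eqref{harnack},
$\max_Sf\le e^{\sqrt8\,sh/\gamma}\min_Sf\le e^{\sqrt8\,sh/\gamma}f^I(\zeta)$.
This proves the lemma, with constants slightly smaller than those in
\eqref{constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z\in Q$ and $w\in D_\gamma$, \eqref{dual} gives
\[
(L_sk_w)(z)=\sum_{b\in\B,\ |b|\le R}|z+b|^{-2s}k_w(\theta_b(z))+T_R(z+w).
\]
Since $k_w(0)=1$, Lemma~\ref{lem:interp} and \eqref{tail} show that
$A_sk_w\le L_sk_w\le B_sk_w$ on $Q$. Lemma~\ref{lem:compare} now yields
$r(A_s)\le r(L_s)\le r(B_s)$.

For the outer inequalities, note that $q\le h^2/2$, \eqref{summable}, and
\eqref{harnack} give $(B_s-A_s)k_w\le c_1(h^2+\delta-\eta)$. For any fixed
$b\in\B$, we also have $(L_sk_w)(z)\ge|z+w+b|^{-2s}\ge c_2>0$. Here $c_1$ and
$c_2$ depend only on the data named in the theorem. With $c=c_1/c_2$, it follows
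that $B_sk_w\le(1+\varepsilon)L_sk_w$ and $A_sk_w\ge(1-\varepsilon)L_sk_w$ on
$Q$. Apply Lemma~\ref{lem:compare} to $B_s/(1+\varepsilon)$ and, if
$\varepsilon<1$, to $A_s/(1-\varepsilon)$.
\end{proof}

\section{The Case of Infinite Digit Sets}
\label{sec:tail}

Only the explicit bounds for the lattice sum $T_R$ remain to be proved. As in
\cite{FN}, we compare the sum with an integral over a sector.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Since $\Re p\ge0$ and $|\Im p|\le1$, we have $|p+b|\ge|b|-1\ge(1-1/R)|b|$ for
$|b|>R$. The real digits, present only for $I_1$, satisfy
$\sum_{m>R}m^{-2s}\le\int_{R-1}^\infty t^{-2s}\,dt$. To each nonreal digit $b$
with $|b|>R$, attach the unit lattice square whose vertex farthest from $0$ is
$b$. These squares do not overlap, and they lie in the part
$|\zeta|\ge R-\sqrt2$ of a sector of angle $\phi$. On each of them
$|b|^{-2s}\le|\zeta|^{-2s}$. Integrating in polar coordinates, we obtain the
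upper bound with $(1-1/R)^{-2s}$ in place of $E_+$. This factor is at most
$E_+$, because the Cauchy-Schwarz inequality gives
$\int_{R-1}^Rdt/t\le(R^2-R)^{-1/2}$.

For the lower bound, use the squares $S_b=b+[0,1]\times[-1,0]$. They tile the
region $\Omega=\{x\ge1\}$ for $I_1$, and $\Omega=\{x\ge1,\ y\le-1\}$ for $I_2$.
We claim that $|p+b|\le|\zeta|+\sqrt5$ for $\zeta\in S_b$. For $I_2$, this holds
because $|b|\le|\zeta|$ and $|p|\le\sqrt5$. For $I_1$, we may assume by symmetry
that $\Im p\le0$, and then $p+b-\zeta\in[-1,2]\times[-1,1]$. If in addition
$|\zeta|>R+\sqrt2$, it follows that $|b|>R$ and
$|p+b|\le(1+\sqrt5/R)|\zeta|$. Since $\Omega$ contains the part
$|\zeta|>R+\sqrt2$ of a sector of angle $\phi-2t_R$, integration gives the lower
bound with $(1+\sqrt5/R)^{-2s}$ in place of $E_-$. This factor is at least
$E_-$, because $1+\sqrt5/R$ is bounded both by $e^{\sqrt5/\sqrt{R^2-R}}$ and by
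$(1+\sqrt5/(2R))^2$.
\end{proof}

\section{Existence of Positive Eigenfunctions}
\label{sec:eigen}

The results of \cite{FN} on eigenfunctions were not used above, but they are of
interest in themselves, and they too follow from \eqref{dual}. Constructing an
eigenfunction by integrating a kernel against an eigenmeasure is a standard
device; see \cite{LT} and \cite{Okamura}.

\begin{thm}
\label{thm:eigen}
Let $s$ be admissible, let $\alpha\ge0$, and define $Tf=L_sf+\alpha f(0)$ on
$C(X)$. There is a probability measure $\mu$ on $D_\gamma$ such that
$v(z)=\int k_w(z)\,d\mu(w)$ satisfies $Tv=r(T)v$. Every strictly positive
continuous eigenfunction of $T$ is a multiple of $v$. The function $v$ is
$C^\infty$ on $P$, and
\begin{gather*}
-\frac{2s}{\gamma}\le\frac{v_x}{v}\le0,\qquad
\frac{|v_y|}{v}\le\frac s\gamma,\\
-\frac{s}{4\gamma^2(s+1)}\le\frac{v_{xx}}{v}\le\frac{2s(2s+1)}{\gamma^2},\qquad
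-\frac{2s}{\gamma^2}\le\frac{v_{yy}}{v}\le\frac{2s(2s+1)}{4\gamma^2}.
\end{gather*}
Moreover, for every unit vector $e$ and every $j\ge1$,
\begin{equation}
\label{allorders}
|\partial_e^jv|\le2s(2s+1)\cdots(2s+j-1)\,\gamma^{-j}\,v.
\end{equation}
\end{thm}
\begin{proof}
First let $T$ act on $C(D_\gamma)$. The map $\mu\mapsto T^*\mu/\int T\one\,d\mu$
is a weak$^*$ continuous self-map of the probability measures on $D_\gamma$. By
the Schauder-Tychonoff theorem it has a fixed point, so $T^*\mu=\lambda\mu$ with
$\lambda>0$. Write $k_z(w)=k_w(z)$. By \eqref{dual}, $(Tk_w)(z)=(Tk_z)(w)$, and
hence for $z\in P$,
\[
(Tv)(z)=\int(Tk_z)(w)\,d\mu(w)=\lambda\int k_z\,d\mu=\lambda v(z).
\]
By Lemma~\ref{lem:pos}, $v$ and any other strictly positive eigenfunction $u$ on
$X$ have eigenvalue $r(T)$. If $u/v$ attains its maximum $m$ at $z$, then the
nonnegative eigenfunction $mv-u$ vanishes at $z$, and so at every
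$\theta_b^n(z)$. By Lemma~\ref{lem:contract}, these points converge to the fixed
point of $\theta_b$. Thus $u/v$ attains its maximum at that point. The same is
true of its minimum, so $u/v$ is constant.

It suffices to prove the derivative bounds for $k=k_w$ with $w\ne0$, and then to
integrate them. Let $a=\Re(z+1/w)\ge\gamma$ and $t=a^2/\rho^2\in(0,1]$. Then
\begin{gather*}
a\,k_x/k=-2st,\qquad a\,|k_y|/k=2s\sqrt{t(1-t)},\\
a^2k_{xx}/k=2st\,[(2s+2)t-1],\qquad a^2k_{yy}/k=2s\,[(2s+1)t(1-t)-t^2],
\end{gather*}
from which the bounds of orders one and two are immediate. Finally, with
$\beta=e/(z+1/w)$ and $\tau$ real and small,
\[
k(z+\tau e)/k(z)=(1+\tau\beta)^{-s}(1+\tau\bar\beta)^{-s}.
\]
Since $|\beta|\le1/\gamma$, the Taylor coefficients of the right side are bounded
in modulus by those of $(1-\tau/\gamma)^{-2s}$. This gives \eqref{allorders}
and justifies differentiation under the integral sign.
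\end{proof}

Integrating the first order bounds along segments gives the remaining
inequalities of \cite[Theorems~3.1 and 3.2]{FN}, and uniqueness gives
$v(\bar z)=v(z)$ when $\B$ is symmetric under conjugation. The kernel inequality
behind \eqref{allorders} is proved in \cite{FN} for the coordinate directions and
$j\le4$, and is left open for larger $j$ in Remark~5.2 there. Brown \cite{Brown}
establishes it in the $x$ direction by means of a closed formula for the
derivatives. The majorant used above is the classical way of bounding Gegenbauer
polynomials on $[-1,1]$.

\begin{remark}
The sharper bounds of orders three and four in \cite[Theorem~5.8]{FN} are
obtained in the same manner. With $\sigma=2s(2s+2)$, we have
\begin{align*}
a^3k_{xxx}/k&=\sigma t^2[3-(2s+4)t]\le\sigma/(s+2)^2,\\
a^3|k_{yyy}|/k&=\sigma\big|3t^{5/2}(1-t)^{1/2}-(2s+1)(t-t^2)^{3/2}\big|
\le\sigma\max\Big\{\frac{25\sqrt5}{72},\frac{2s+1}8\Big\}.
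\end{align*}
Also, $a^4k_{xxxx}/k=\sigma t^2F(t)$ and $a^4k_{yyyy}/k=\sigma t^2F(1-t)$, where
\begin{align*}
F(t)&=(2s+1)(2s+3)t^2-6(2s+3)t(1-t)+3(1-t)^2\\
&\ge-12(s+1)t(1-t)\ge-3(s+1).
\end{align*}
\end{remark}

\end{document}
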